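# Reflected BSDEs in weakly star-shaped domains: a short proof by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the well-posedness theorems of Chassagneux, Nadtochiy and Richou for reflected BSDEs in weakly star-shaped domains. It uses a Lipschitz penalization and one monotonicity identity, and needs no result on systems of quadratic BSDEs. The non-Markovian theorem is obtained in full. In the Markovian theorem we allow any uniformly continuous terminal function, but we require the diffusion coefficient to be uniformly continuous in time. A counterexample shows that the original statement, which has no such requirement, is false.

## 1. Introduction

A reflected backward stochastic differential equation (BSDE) keeps its solution in a given domain by pushing it along the normal at the boundary. For convex domains, well-posedness goes back to [GP]. Chassagneux, Nadtochiy and Richou [CNR] treated weakly star-shaped domains, first for Markovian data and then for general data under a smallness condition. Planar simply connected domains have since been treated in [ACNR], by CAT(0) methods that do not extend to higher dimensions.

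The proof in [CNR] uses a penalty that is quadratic in $z$. The penalized equation is then a quadratic system, whose solvability and Hölder regularity are taken from the hole-filling theory of [XZ]. We use the Lipschitz penalty instead. It is a gradient, so the rescaled energy is monotone across scales. A large value of $Z$ therefore costs a fixed amount of energy at each of many scales, whereas star-shapedness bounds the total energy. This gives $|Z_t|\le C(T-t)^{-1/2}$, and the rest is Itô's formula.

The monotonicity formula is due to Struwe [S2]. Its penalized form is from [CS], and [CM] treats targets with boundary. Combining it with a convex function on the target is an idea of Ding and Lin [DL] for the harmonic map heat flow. The bootstrap in Lemma 3.1 is in the spirit of [T]. The auxiliary functions of Section 2, the stability estimate (which originates in [LS]), the absolute continuity of $K$ (which originates in [GP]) and the plan of Section 4 are adapted from [CNR]. All of these are proved here.

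Our Markovian statement differs from Theorem 3.1 of [CNR] in two ways. First, the approximating sequence is different, and we claim nothing about the quadratic penalization. Second, **we do not prove the theorem for diffusion coefficients that are merely measurable in time, because it fails for them**: its assertion on exponential moments is contradicted by Theorem 5.1 below. In [CNR] these moments come from a Hölder estimate based on a single Lyapunov function. One-sided conditions of this kind were already known to be insufficient for general parabolic systems [S1].

Section 2 collects the a priori estimates, and Section 3 proves the Markovian theorem. Section 4 deduces the non-Markovian results. Section 5 contains the counterexample and is not used elsewhere.

### 1.1. Setting and standing assumptions

Let $\mathcal D=\{\phi<0\}\subset\mathbb R^d$, and let $\mathfrak n$ be the outward unit normal on $\partial\mathcal D$, extended by zero to $\mathcal D$.

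**Assumption 1.1.** The function $\phi$ is $C^2$ and positive outside a ball, and $\nabla\phi\neq0$ on $\partial\mathcal D$. There is a convex $\phi_{\mathcal C}\in C^2(\mathbb R^d)$, minimal at $0$, such that $0\in\mathcal C:=\{\phi_{\mathcal C}<0\}\subset\mathcal D$, $\phi_{\mathcal C}=d(\cdot,\mathcal C)$ outside $\mathcal C$, and
$$\gamma:=\inf_{\partial\mathcal D}\nabla\phi_{\mathcal C}\cdot\mathfrak n>0 .$$

By Taylor's formula there is $R_0>0$ such that
$$(y-y')\cdot\mathfrak n(y)\ge-\frac{|y-y'|^2}{2R_0},\qquad y\in\partial\mathcal D,\ y'\in\bar{\mathcal D}.\tag{1.1}$$

We work in the augmented filtration of a $d'$-dimensional Brownian motion $W$ on $[0,T]$, and write $\mathbb E_t$ for conditional expectation. The spaces $\mathscr S^2$, $\mathscr H^2$ and $\mathscr K^1$ consist, respectively, of continuous adapted processes with square-integrable supremum, progressive processes in $L^2(dt\otimes d\mathbb P)$, and processes of integrable variation starting at $0$. A *solution* is a triple $(Y,Z,K)\in\mathscr S^2\times\mathscr H^2\times\mathscr K^1$ with
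$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-(K_T-K_t)-\int_t^TZ_s\,dW_s,\tag{1.2}$$
$$Y_t\in\bar{\mathcal D},\qquad dK_t=\mathfrak n(Y_t)\,d\mathrm{Var}_t(K).\tag{1.3}$$
It belongs to $\mathscr U(\theta)$ if $\mathbb E\exp(\theta p\,\mathrm{Var}_T(K)/R_0)<\infty$ for some $p>1$.

**Assumption 1.2.** The terminal value $\xi$ lies in $\bar{\mathcal D}$. The generator $f$ is progressive and uniformly Lipschitz in $(y,z)$, and $f(\cdot,0,0)$ is bounded.

Both assumptions hold throughout, except that the estimates below allow any bounded $\xi$. The positive constants $c,C$ never depend on the penalty parameter. We write $dU\succeq dV$ when $U-V$ is a local submartingale.

We use Tanaka's inequality $dU^+\ge\mathbf 1_{\{U\ge0\}}dU$ and the energy inequalities [DM, VI.105]. The latter say that if $A$ is continuous, adapted and nondecreasing, and $\mathbb E_t[A_{t'}-A_t]\le m$ for all $t\in[t_0,t']$, then for these $t$
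$$\mathbb E_t(A_{t'}-A_t)^k\le k!\,m^k,\qquad \mathbb E_te^{\beta(A_{t'}-A_t)}\le(1-\beta m)^{-1}\quad\text{if }\beta m<1.\tag{1.4}$$

## 2. Auxiliary functions and a priori estimates

### 2.1. Two functions

**Lemma 2.1.** *There are $\psi,h\in C^2(\mathbb R^d)$ such that:*

1. *$\mathcal D=\{\psi<0\}$ and $\partial\mathcal D=\{\psi=0\}$. The functions $\nabla\psi$, $\nabla^2\psi$ and $\psi\nabla^2\psi$ are bounded, and $|\nabla\psi|\ge c$ outside $\mathcal D$.*
2. *$h\ge1+|y|^2$ and $2I\le\nabla^2h\le CI$, and $\nabla h\cdot\nabla\psi\ge1$ outside $\mathcal D$.*

*Proof.* Choose a bounded neighbourhood $V$ of $\bar{\mathcal D}$ such that $\phi>0$ and $\nabla\phi_{\mathcal C}\cdot\nabla\phi>0$ on $\bar V\setminus\bar{\mathcal D}$. Take $\vartheta$ smooth and nondecreasing, equal to the identity on $(-\infty,\epsilon]$ and constant on $[2\epsilon,\infty)$, where $0<2\epsilon<\min_{\partial V}\phi$. Extend $\psi_0=\vartheta(\phi)$ by a constant outside $V$. Set
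$$\rho=1+\phi_{\mathcal C}-\phi_{\mathcal C}(0),\qquad\psi=\rho\,\psi_0,\qquad h=M\rho^2+|y|^2 .$$
Outside $\mathcal D$,
$$\nabla\rho\cdot\nabla\psi=\psi_0+\rho\,\nabla\rho\cdot\nabla\psi_0 .$$
This function is positive, continuous and constant near infinity, so it is at least $c$. The Hessian of the distance to a convex set is bounded by the inverse of that distance, so $\rho\nabla^2\rho$ is bounded. Since $\rho$ is convex and $\rho\ge c(1+|y|)$, all the claims hold for large $M$. ∎

### 2.2. Basic estimates

Call $(Y,Z,K)\in\mathscr S^2\times\mathscr H^2\times\mathscr K^1$ *admissible* if it satisfies (1.2) and $dK=\nabla\psi(Y)\,dA$, where $A$ is continuous, adapted, nondecreasing, starts at $0$ and grows only when $\psi(Y)\ge0$. Then $cA\le\mathrm{Var}(K)\le CA$. Solutions are exactly the admissible triples with $Y\in\bar{\mathcal D}$.

**Lemma 2.2.** *An admissible triple satisfies*
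$$|Y_t|+\mathbb E_t\Big[\int_t^T|Z_s|^2ds+A_T-A_t\Big]\le C,\tag{2.1}$$
$$d\psi^+(Y_t)\succeq c\,dA_t-C(1+|Z_t|^2)\,dt.\tag{2.2}$$
*If it is a solution, then $K$ is absolutely continuous, with*
$$d\mathrm{Var}_t(K)\le\mathbf 1_{\partial\mathcal D}(Y_t)\Big(|f(t,Y_t,Z_t)|+\frac{|Z_t|^2}{2R_0}\Big)dt.\tag{2.3}$$

*Proof.* Itô's formula and Young's inequality give $dh(Y)\succeq dA+(\frac12|Z|^2-Ch(Y))\,dt$. Gronwall's lemma bounds $h(Y)$, and (2.1) follows. Tanaka's inequality for $\psi(Y)$ gives (2.2).

For a solution, $\psi^+(Y)=0$, so $\int\mathbf 1_{\partial\mathcal D}(Y)\,d\psi(Y)$ is nonincreasing. Its martingale part vanishes, so the columns of $Z$ are tangent to $\partial\mathcal D$ for a.e. $t$ with $Y_t\in\partial\mathcal D$. Its finite-variation part gives
$$|\nabla\psi|\,d\mathrm{Var}(K)\le\mathbf 1_{\partial\mathcal D}(Y)\big(\nabla\psi\cdot f-\tfrac12\mathrm{Tr}[Z^\top\nabla^2\psi\, Z]\big)dt .$$
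Applying (1.1) along curves in $\partial\mathcal D$ shows that $-v^\top\nabla^2\psi\,v\le|\nabla\psi||v|^2/R_0$ for tangent $v$. This proves (2.3). ∎

### 2.3. Stability and passage to the limit

**Proposition 2.1.** *Take two admissible triples, with data $(\xi,f)$ and $(\xi',f')$, and denote differences by $\delta$. Suppose that*
$$-2\,\delta Y\cdot d\delta K\le(|\delta Y|^2+\varepsilon)\,d\Lambda,\tag{2.4}$$
*where $\varepsilon\ge0$ is a constant and $\Lambda$ is continuous, adapted and nondecreasing, with $\Lambda_0=0$ and $\mathbb Ee^{\Lambda_T}<\infty$. Put $\Delta=\int_0^T|f-f'|(s,Y_s,Z_s)\,ds$. Then*
$$\|\delta Y\|_{\mathscr S^2}^2+\|\delta Z\|_{\mathscr H^2}^2+\|\delta K\|^2_{\mathscr S^2}\le C\,\mathbb E\big[e^{\Lambda_T}(\varepsilon+|\delta\xi|^2+\Delta^2)\big].$$

*Proof.* Let $\Gamma_t=e^{\Lambda_t+Ct}$ with $C$ large. Then
$$d\big(\Gamma(|\delta Y|^2+\varepsilon)\big)\ge\Gamma\big(\tfrac12|\delta Z|^2-2|\delta Y|\,|f-f'|(t,Y,Z)\big)dt+2\Gamma\,\delta Y\cdot\delta Z\,dW .$$
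The variable $S=\sup_t\Gamma_t|\delta Y_t|^2$ is integrable by (2.1), and the term containing $f-f'$ integrates to at most $2(S\Gamma_T)^{1/2}\Delta$. Localizing and taking expectations bounds $\mathbb E\int\Gamma|\delta Z|^2dt$. The Burkholder–Davis–Gundy and Young inequalities then bound $\mathbb ES$. Finally, (1.2) bounds $\delta K$. ∎

For two solutions, (1.1) gives (2.4) with
$$\varepsilon=0,\qquad\Lambda=(\mathrm{Var}(K)+\mathrm{Var}(K'))/R_0.\tag{2.5}$$

**Lemma 2.3.** *Let $(Y^k,Z^k,K^k)$ be admissible triples with $\sup_k\mathbb EA^k_T<\infty$. If $(Y^k,K^k)\to(Y,K)$ in $\mathscr S^2$ and $Y\in\bar{\mathcal D}$, then $K\in\mathscr K^1$ and (1.3) holds.*

*Proof.* Pass to a subsequence that converges uniformly a.s. By Fatou's lemma, $\liminf A^k_T$ is integrable. For almost every $\omega$, a further subsequence of the measures $dA^k(\omega)$ converges weakly to a measure $dA$ of mass $\liminf A^k_T(\omega)$. The identities $dK^k=\nabla\psi(Y^k)\,dA^k$ and $\int\psi^-(Y^k)\,dA^k=0$ pass to the limit. So $dK=\nabla\psi(Y)\,dA$, and $dA$ is carried by $\{Y\in\partial\mathcal D\}$. ∎

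## 3. Well-posedness for Markovian data

Let $X$ solve $dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t$ in $\mathbb R^{d'}$, from a deterministic point.

**Assumption 3.1.** The coefficients $b,\sigma$ are bounded, measurable and uniformly Lipschitz in $x$. The matrix $a=\sigma\sigma^\top$ is uniformly elliptic and uniformly continuous on $[0,T]\times\mathbb R^{d'}$.

**Assumption 3.2.** We have $\xi=g(X_T)$ and $f(t,y,z)=F(t,X_t,y,z)$. Here $g$ is uniformly continuous and $\bar{\mathcal D}$-valued, $F$ is measurable and uniformly Lipschitz in $(y,z)$, and $F(\cdot,\cdot,0,0)$ is bounded.

### 3.1. The penalized equation

Put $P=\frac12(\psi^+)^2$. Its gradient $\psi^+\nabla\psi$ is Lipschitz. By [PP], there is a unique admissible triple $(Y^n,Z^n,K^n)$ with
$$dA^n_t=n\psi^+(Y^n_t)\,dt,\qquad\text{that is,}\qquad dK^n_t=n\nabla P(Y^n_t)\,dt.$$
Multiplying (2.2) by $e^{-cnt}$ shows that
$$|Z^n|^2\le L\ \text{ on }[t,t+\delta]\quad\Longrightarrow\quad n\psi^+(Y^n_t)\le C(1+L+1/\delta).\tag{3.1}$$

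The next lemma controls the equation near the terminal time. It does not use the Markov structure.

**Lemma 3.1.** *Suppose that $\psi^+(\xi)+\mathbb E_t|\xi-\mathbb E_t\xi|^2\le\omega$ for all $t\in[T-\tau,T]$, where $\tau,\omega$ are constants. If $\tau+\omega\le c$, then for these $t$*
$$\psi^+(Y^n_t)+\mathbb E_t[A^n_T-A^n_t]\le C(\tau+\omega).$$

*Proof.* Let $e_t=\mathbb E_t\int_t^T|Z^n_s|^2ds$, and for $s\le\tau$ let
$$m(s)=\sup_{t\ge T-s}\|\mathbb E_t[A^n_T-A^n_t]\|_\infty .$$
Take $t\ge T-s$. By (2.2),
$$\psi^+(Y^n_t)+c\,\mathbb E_t[A^n_T-A^n_t]\le\omega+C(\tau+e_t).$$
Taking conditional variances in (1.2) and using (1.4) gives
$$e_t\le C\big(\omega+\tau^2+\tau e_t+m(s)^2\big).$$
For small $\tau$ the term $\tau e_t$ is absorbed, and so $m(s)\le C(\tau+\omega+m(s)^2)$. The function $m$ is continuous, because $dA^n/dt\le Cn$, and $m(0)=0$. For small $\tau+\omega$ this forces $m(\tau)\le2C(\tau+\omega)$. The two displayed inequalities now give the claim. ∎

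### 3.2. The gradient estimate

Our analytic input is the linear $L^p$ theory; see [K2, Chapter 5], and [LSU, Lemma II.3.3] for the Sobolev embedding. Let $p=d'+3$, let $a$ be bounded, uniformly elliptic and uniformly continuous, and let $G$ be bounded and measurable. Then the problem
$$\partial_tv+\tfrac12a:\nabla^2v=G,\qquad v(S,\cdot)=0,$$
has a unique bounded solution in $W^{1,2}_{p,\rm loc}([0,S]\times\mathbb R^{d'})$. For some $\kappa>0$, on every cylinder $Q=[t,S]\times B_1(x)$,
$$\|v\|_{W^{1,2}_p(Q)}+\|(v,\nabla v)\|_{C^\kappa(Q)}\le C\Big(\int_t^S\|G(s,\cdot)\|_\infty^p\,ds\Big)^{1/p}.\tag{3.2}$$
Here $C$ depends only on $S$, $d'$, and the bounds and modulus of continuity of $a$. This form follows from the global estimate applied to $v/\cosh|\cdot-x|$. Itô's formula applies to such functions along uniformly elliptic diffusions [K1, §2.10].

**Proposition 3.1.** *Let Assumptions 3.1 and 3.2 hold, except that $g$ is any bounded continuous function. Then*
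$$|Z^n_t|^2+n\psi^+(Y^n_t)\le\frac{C}{T-t},\tag{3.3}$$
*where $C$ depends on $g$ only through $\|g\|_\infty$.*

*Proof.* By (3.1), it suffices to bound $Z^n$. Lipschitz BSDEs are stable, so we may assume $g\in C_b^\infty$. By (3.2), Picard iteration converges in the norm $\|u\|_\infty+\|\nabla u\|_\infty$ to a solution $u\in W^{1,2}_{p,\rm loc}$ of
$$\partial_tu+\tfrac12a:\nabla^2u+\nabla u\,b+F(t,x,u,\nabla u\,\sigma)=n\nabla P(u),\qquad u(T,\cdot)=g.$$
For every starting point of $X$ we have $Y^n=u(\cdot,X)$ and $Z^n=(\nabla u\,\sigma)(\cdot,X)$. In particular $|u|\le C$, by (2.1). We must bound the finite number
$$N=\sup_{t,x}\sqrt{T-t}\,|\nabla u(t,x)| .$$

*Step 1: rescaling.* Let $S>1$ be a constant to be chosen, and assume $N^2\ge T+2(S+2)$. Pick $(t_0,x_0)$ where the supremum is attained up to a factor $2$. Set
$$r=\frac{\sqrt{T-t_0}}N\le1,\qquad\nu=nr^2,\qquad w(s,x)=u\big(t_0+r^2s,\ x_0+r\sigma(t_0,x_0)x\big).$$
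Then $|\nabla w(0,0)|\ge c$, and $|\nabla w|\le C$ for $s\le S+2$. By (3.1) with $\delta=r^2$, we have $\nu\psi^+(w)\le C$ for $s\le S+1$. For these $s$,
$$\partial_sw+\tfrac12\tilde a:\nabla^2w=\nu\nabla P(w)+O(r),$$
and the right side is bounded. The rescaled matrix $\tilde a$ satisfies $\tilde a(0,0)=I$. Its modulus of continuity is uniform in $r$, and $\tilde a\to I$ locally uniformly as $r\to0$.

Apply (3.2) to $(s_1+2-s)w$ on the intervals $[s_1,s_1+2]$. This bounds $w$ in $W^{1,2}_p$, and $\nabla w$ in $C^\kappa$, on every unit cylinder in $[0,S]\times\mathbb R^{d'}$, with constants independent of $S$ and $N$. Let $B$ be a standard Brownian motion and define
$$\Phi(s)=s\,\mathbb E\big[|\nabla w|^2+4\nu P(w)\big](s,B_s).$$
The Hölder bound on $\nabla w$ gives $s_0\in(0,1)$ and $c_0>0$, independent of $S$ and $N$, with $\Phi(s_0)\ge c_0$.

Now write the equation as
$$\partial_sw+\tfrac12\Delta w=\nu\nabla P(w)+E,\qquad|E|\le Cr+|\tilde a-I|\,|\nabla^2w| .$$
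We have $r\le\sqrt T/N$, uniform local $L^2$ bounds on $\nabla^2w$, and Gaussian tails for $B$. Hence, for fixed $S$,
$$\varepsilon:=S\int_{s_0}^S\mathbb E|E(s,B_s)|^2ds\longrightarrow0\quad\text{as }N\to\infty,\tag{3.4}$$
uniformly in $n$, $g$ and $(t_0,x_0)$.

*Step 2: monotonicity.* Let $V(s,x)=w(s,\sqrt s\,x)$, and let $\mu$ be the standard Gaussian measure. Evaluating $E$ at $(s,\sqrt s\,x)$, we have
$$\Phi=\int\big(|\nabla V|^2+4s\nu P(V)\big)d\mu,\qquad\Delta V-x\cdot\nabla V-2s\nu\nabla P(V)=2s(E-\partial_sV).$$
Since $\partial_sV$ and $\nabla^2V$ belong to $L^2([s_0,S]\times\mathbb R^{d'},ds\otimes\mu)$, the function $\Phi$ is absolutely continuous. Gaussian integration by parts gives
$$\Phi'=\int\big(4s\,\partial_sV\cdot(\partial_sV-E)+4\nu P(V)\big)d\mu\ \ge\ -s\int|E|^2d\mu .$$
Thus $\Phi\ge c_0-\varepsilon$ on $[s_0,S]$.

*Step 3: the total energy is bounded.* By Lemma 2.1,
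$$dh(w(s,B_s))\succeq\big(|\nabla w|^2+\nu\psi^+(w)-C|E|\big)(s,B_s)\,ds .$$
The function $h(w)$ is bounded and $P(w)\le C\psi^+(w)$. Therefore
$$(c_0-\varepsilon)\log\frac S{s_0}\le\int_{s_0}^S\Phi(s)\,\frac{ds}s\le C_1(1+\sqrt\varepsilon),$$
with $C_1$ independent of $S$. Choose $S>1$ with $c_0\log(S/s_0)\ge5C_1$. Then $\varepsilon\ge\min(1,c_0/2)$, and (3.4) bounds $N$. ∎

### 3.3. Existence and uniqueness

**Theorem 3.1.** *Under Assumptions 3.1 and 3.2, the triples $(Y^n,Z^n,K^n)$ converge in $\mathscr S^2\times\mathscr H^2\times\mathscr S^2$ to a solution $(Y,Z,K)$ of (1.2)–(1.3). The process $K$ is absolutely continuous, and*
$$\mathbb E\,e^{\beta\mathrm{Var}_T(K)}<\infty\qquad\text{for all }\beta>0.$$
*This solution is the only one in $\mathscr U(1)$.*

*Proof.* 1. We first show that
$$\varepsilon_n:=\big\|\sup_t\psi^+(Y^n_t)\big\|_\infty\to0,\qquad\limsup_n\mathbb E\,e^{\beta A^n_T}<\infty\quad\text{for all }\beta.\tag{3.5}$$
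Since $g$ is bounded and uniformly continuous, Lemma 3.1 applies with $\omega=\omega(\tau)\to0$ as $\tau\to0$. Together with (3.3), it gives
$$\varepsilon_n\le C\Big(\tau+\omega(\tau)+\frac1{n\tau}\Big)$$
for every small $\tau$, so $\varepsilon_n\to0$. Given $\beta$, Lemma 3.1 and (1.4) give $\mathbb E_{T-\tau}\,e^{\beta(A^n_T-A^n_{T-\tau})}\le2$ for small $\tau$. By (3.3), $A^n_{T-\tau}\le C/\tau$. This proves (3.5).

2. For any two admissible triples, Taylor's formula gives
$$-\delta Y\cdot d\delta K\le C|\delta Y|^2d(A+A')-(\psi(Y)-\psi(Y'))\,d(A-A').\tag{3.6}$$
For the triples with indices $n$ and $k$, the last term, with its sign, is at most $(\varepsilon_n+\varepsilon_k)\,d(A^n+A^k)$. So (2.4) holds with $\Lambda=C(A^n+A^k)$ and $\varepsilon=\varepsilon_n+\varepsilon_k$. By Proposition 2.1 and (3.5), the sequence is Cauchy.

Its limit satisfies (1.2) and takes values in $\bar{\mathcal D}$, so it is a solution by Lemma 2.3. The exponential moments follow from Fatou's lemma and the lower semicontinuity of the variation. Absolute continuity is (2.3).

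3. Let $(Y',Z',K')\in\mathscr U(1)$ be another solution. By Hölder's inequality, the process $\Lambda$ in (2.5) satisfies $\mathbb Ee^{\Lambda_T}<\infty$. Proposition 2.1 shows that the two solutions coincide. ∎

## 4. Well-posedness for non-Markovian data

### 4.1. Dependence on finitely many dates

**Theorem 4.1.** *Let Assumption 3.1 hold, let $0=t_0<\dots<t_\ell=T$, and let*
$$\xi=g(X_{t_1},\dots,X_{t_\ell}),\qquad f(s,y,z)=F(s,X_{t_1\wedge s},\dots,X_{t_\ell\wedge s},y,z).$$
*Suppose that $g$ and $F$ are as in Assumption 3.2, and that $F$ is uniformly continuous in the $x$-variables, uniformly in $(s,y,z)$. Then the conclusions of Theorem 3.1 hold.*

*Proof.* It suffices to prove (3.5). By the Markov property, $Y^n_{t_k}=g^n_k(X_{t_1},\dots,X_{t_k})$. Here $g^n_k(\mathbf x)$ is the initial value of the penalized equation on $[t_k,T]$ with the past frozen at $\mathbf x$. We prove by backward induction on $k$ that:

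- (3.5) holds on $[t_k,T]$, uniformly in $\mathbf x$;
- $\psi^+(g^n_k)\le C/n$;
- the functions $g^n_k$, for $n$ large, have a common modulus of continuity.

This is clear for $k=\ell$. Assume it for $k$. On $[t_{k-1},t_k]$ the frozen equation is Markovian, with terminal function $g^n_k(\mathbf x,\cdot)$. Part 1 of the previous proof applies, with $\omega(\tau)+C/n$ in place of $\omega(\tau)$. With the tower property, this gives the first assertion for $k-1$. The second follows from (3.3).

For the third, compare two frozen pasts at the same $n$. The last term of (3.6), with its sign, is then nonpositive. So Proposition 2.1 applies with $\varepsilon=0$ and gives
$$|g^n_{k-1}(\mathbf x)-g^n_{k-1}(\mathbf x')|^4\le C\,\mathbb E[|\delta\xi|^4+\Delta^4].$$
By the Lipschitz dependence of $X$ on its starting point, the right side tends to $0$ with $|\mathbf x-\mathbf x'|$, uniformly in $n$, $\mathbf x$ and $\mathbf x'$. ∎

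### 4.2. General data

If $\nabla\phi_{\mathcal C}(y)\cdot f(s,y,z)\le0$ whenever $y\in\bar{\mathcal D}\setminus\mathcal C$, put $M=\|\phi_{\mathcal C}^+(\xi)\|_\infty$. Otherwise put $M=\sup_{\mathcal D}\phi^+_{\mathcal C}$. The following condition combines the four alternatives of the smallness assumption of [CNR] with $\theta=2$.

**Assumption 4.1.** Either $M<\gamma R_0/2$, or $\mathcal C$ is the ball of radius $\lambda$ centred at $0$ and $(\lambda+M)^2<\lambda^2+R_0^2$.

**Theorem 4.2.** *Under Assumption 4.1, (1.2)–(1.3) has exactly one solution, and it belongs to $\mathscr U(2)$.*

*Proof.* 1. *A priori bound and uniqueness.* Consider any solution. Tanaka's inequality gives
$$d\phi_{\mathcal C}^+(Y)\succeq\gamma\,d\mathrm{Var}(K)-\mathbf 1_{\{Y\notin\mathcal C\}}\nabla\phi_{\mathcal C}(Y)\cdot f\,dt .$$
Hence $\phi^+_{\mathcal C}(Y)\le M$ under either definition of $M$. By (2.1), $\mathbb E_t\int_t^{t'}|f|\,ds\le C\sqrt{t'-t}$. So
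$$\mathbb E_t[\mathrm{Var}_{t'}(K)-\mathrm{Var}_t(K)]\le m+C\sqrt{t'-t}\tag{4.1}$$
with $m=M/\gamma$. When $\mathcal C$ is a ball, we also have
$$d(|Y|^2-\lambda^2)^+\succeq\big(\mathbf 1_{\partial\mathcal D}(Y)|Z|^2-C|f|\big)dt .$$
With (2.3), this gives (4.1) with $m=((\lambda+M)^2-\lambda^2)/(2R_0)$.

By assumption, one of these values of $m$ is less than $R_0/2$. Applying (1.4) on the intervals of a fine partition, we find $p>1$ with
$$\mathbb E\exp(2p\,\mathrm{Var}_T(K)/R_0)\le C.\tag{4.2}$$
The constants depend on the data only through an upper bound for $M$ and the constants in Assumption 1.2. Uniqueness follows from (2.5) and Proposition 2.1.

2. *Approximation of the data.* Let $\Pi_k$ be conditional expectation given the increments of $W$ on the $k$-th dyadic grid, followed by the Ornstein–Uhlenbeck semigroup at time $1/k$. This averaging operator tends strongly to the identity in $L^2$. It maps $U\in L^\infty$ to a function of the increments with Lipschitz constant at most $C_k\|U\|_\infty$.

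Let $\pi(y)$ be the first point of $\bar{\mathcal D}$ on the ray $y-s\nabla\phi_{\mathcal C}(y)$, $s\ge0$. For $y\notin\mathcal D$, the gradient $\nabla\phi_{\mathcal C}$ is constant along this ray until it reaches $\bar{\mathcal C}$. Since $\gamma>0$, the ray enters $\mathcal D$ transversally. So $\pi$ is a continuous retraction onto $\bar{\mathcal D}$ that does not increase $\phi_{\mathcal C}$. Set
$$\xi^k=\pi(\Pi_k\xi),\qquad f^k(s,y,z)=\Pi_k\,\mathbb E_{s_k}f(s,\hat y,\hat z).$$
Here $s_k$ is the last grid point before $s$, $\hat y$ is the projection of $y$ onto a fixed ball containing $\mathcal D$, and $\hat z$ is the projection of $z$ onto the ball of radius $k$.

Averaging preserves the Lipschitz constants and the sign condition, and by Jensen's inequality $M$ does not increase. Theorem 4.1 with $X=W$ therefore gives solutions $(Y^k,Z^k,K^k)$, and they satisfy (4.2) uniformly in $k$.

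3. *Convergence.* We have $\xi^k\to\xi$ in every $L^q$. Since $f^k\to f$ in $L^2$ for each $(s,y,z)$ with $y\in\bar{\mathcal D}$, and the $f^k$ are uniformly Lipschitz,
$$\Delta_k(R):=\int_0^T\sup_{y\in\bar{\mathcal D},\,|z|\le R}|f^k-f|\,ds\longrightarrow0\quad\text{in every }L^q .$$
For $R\ge1$,
$$\int_0^T|f^k-f^j|(s,Y^k_s,Z^k_s)\,ds\le\Delta_k(R)+\Delta_j(R)+\frac CR\int_0^T|Z^k_s|^2ds .$$
By (2.1) and (1.4), the last integral has moments bounded uniformly in $k$. Proposition 2.1, (2.5), (4.2) and Hölder's inequality now show that the sequence is Cauchy. The same estimate, with $f$ in place of $f^j$, lets us pass to the limit in (1.2). Lemma 2.3 gives (1.3). ∎

## 5. A counterexample for coefficients measurable in time

**Theorem 5.1.** *There are a smooth, strictly star-shaped domain $\mathcal D$, a Lipschitz $\bar{\mathcal D}$-valued function $g$, a bounded measurable $F=F(t,x)$, and coefficients $b,\sigma$ satisfying all of Assumption 3.1 except the continuity of $a$ in time, such that no solution has $\mathbb Ee^{\beta\mathrm{Var}_T(K)}<\infty$ for all $\beta$.*

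Multiplying $F$ by a cutoff in $y$ gives data that meet every hypothesis of [CNR, Theorem 3.1]. We construct a front driven by time-periodic diffusion rates, and send it to infinity in finite time while its width shrinks. The change of frequencies in Step 3 follows an idea of Pliś [P].

*Proof.* **Step 1: a periodic front.** The circle
$$\Big\{\beta\in\mathbb R^3:\ \sum_j\beta_j=1,\ \sum_j\beta_j^2=\tfrac25\Big\}$$
lies in $(0,\infty)^3$. Parametrize it by $\tau\in\mathbb R/2\pi\mathbb Z$ so that the unit vector $\alpha=(\sqrt{\beta_j})_j$ has constant speed $\omega>0$. For $v\in[0,1]$ put $m=(k^2-v^2)/2$, where $k\ge2$ is fixed so large that $\kappa_j:=m+\beta_j'/\beta_j\ge2$. Let $I=[-\pi/2,\pi/2]$ and
$$L_0=\partial_\tau+\tfrac12\partial_\eta^2-v\partial_\eta,\qquad L_j=L_0-\kappa_j(\tau),\qquad\mathcal A=\tfrac12\partial_\eta^2-v\partial_\eta-m .$$
Define $M(\eta)=e^{v\eta+k\cos\eta}$ on $I$ and $M(\eta)=e^{v\eta-k(|\eta|-\pi/2)}$ off $I$. Then
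$$\mathcal AM=-\tfrac k2\cos\eta\,(1+k\cos\eta)\,M\,\mathbf 1_I .$$

Take $\theta(\eta)$ smooth, nondecreasing and nonconstant, with $\theta'$ supported in $[-\frac12,\frac12]$ and $|\theta'|+|\theta''|\le\frac12$. Take $\chi$ smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Set
$$\zeta=\varepsilon\chi\,e^{i(\tau+\theta)},\qquad H=\frac{\varepsilon\chi}\omega\sqrt{1+\theta''/2-v\theta'} .$$
We have $L_j(M\beta_j)=\beta_j\mathcal AM$ and $L_j(H\alpha_j)=\alpha_j\mathcal AH-\alpha_j'H$. Let $V=(\zeta,M\beta,H\alpha)$, and let $LV$ be obtained by applying $L_0$ to $\zeta$ and $L_j$ to the components with index $j$. Since $|\alpha|$ and $|\beta|$ are constant,
$$LV\cdot\partial_\tau V=\varepsilon^2\chi^2(1+\theta''/2-v\theta')-\omega^2H^2=0,$$
$$LV\cdot\partial_\eta V=R(\eta):=\varepsilon^2\theta'+\tfrac14(|\partial_\eta\zeta|^2)'-v|\partial_\eta\zeta|^2+\tfrac25M'\mathcal AM+H'\mathcal AH .$$

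We cancel $R$ with two more components. Let
$$q(\eta)=4\int_\eta^\infty e^{4v(\eta-s)}R(s)\,ds,\qquad\text{so that}\qquad q'/4-vq=-R.$$
The function $R$ vanishes off $I$ and at $\pi/2$. Hence $Q=q/(\pi/2-\eta)^2$ is smooth on $I$ and jointly continuous in $(v,\eta)$. For $v=0$, all terms of $R$ except the first are exact derivatives, and
$$q=\tfrac25k^2M^2\cos^2\eta+\varepsilon^2q_1\quad\text{on }I .$$
Here $q_1$ does not depend on $\varepsilon$, vanishes for $\eta\ge1$, and equals $4\int\theta'>0$ for $\eta\le-1$. We can therefore fix $\varepsilon>0$, and then $v>0$, so small that $Q>0$ on $I$.

For small $\delta>0$, define $w_1,w_2$ by
$$w_1'=-2\delta\int_\eta^\infty e^{2v(\eta-s)}\mathbf 1_I(s)\,ds,\qquad w_2'=\sqrt{q-(w_1')^2}.$$
Both are bounded and $C^1$, and both are smooth on $I$ because $|w_1'|\le2\delta(\pi/2-\eta)$ there. Their derivatives vanish to the right of $I$ and are multiples of $e^{2v\eta}$ to its left. Thus $L_0w_1=\delta\mathbf 1_I$, $L_0w_2=0$ off $I$, and
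$$w_1'L_0w_1+w_2'L_0w_2=q'/4-vq=-R.$$

For unit vectors $e_1,e_2,e_3\in\mathbb C^2$, define two vectors of $\mathbb R^{28}$:
$$U(\tau,\eta,e)=\big(w_1,\ w_2,\ \zeta,\ (M\beta_je_j)_j,\ (H\alpha_je_j)_j\big),$$
$$\nu=\big(L_0w_1,\ L_0w_2,\ L_0\zeta,\ (L_j(M\beta_j)e_j)_j,\ (L_j(H\alpha_j)e_j)_j\big).$$
The first two $\eta$-derivatives of $U$ decay exponentially, and $\nu=0$ for $\eta\notin I$. For $\eta\in I$, the field $\nu$ is smooth, has first component $\delta$, and is orthogonal to the derivatives of $U$ in $\tau$, $\eta$ and $e$. Adding a constant to $w_1$, we may assume $\nu\cdot U>0$ there.

**Step 2: the domain.** The curve $\eta\mapsto(w_1,M)$ is an injective immersion, since $w_1'<0$ for $\eta<\pi/2$ and $M'<0$ for $\eta\ge\pi/2$. The blocks $M\beta_je_j$ determine $M$, $\tau$ and $e$. So $U$ embeds $\{\eta\in I\}$ as a compact submanifold with boundary $\Sigma$. Moreover, the values of $U$ with $\eta$ outside a given neighbourhood of $I$ stay away from $\Sigma$.

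As $\nu$ is normal to $\Sigma$, a tubular neighbourhood provides a smooth function $\Psi$ near $\Sigma$ with
$$\Psi=0,\qquad\nabla\Psi=\frac{\nu}{\nu\cdot U}\qquad\text{on }\Sigma .$$
When $\eta$ leaves $I$, the second derivative $\partial_\eta^2U$ jumps by $-2\nu$. The $C^1$ function $\eta\mapsto\Psi(U)$ vanishes on $I$, so its outer second derivative at each endpoint is $-2\nabla\Psi\cdot\nu<0$. After multiplying by a cutoff near $\Sigma$, we may therefore assume that $\Psi\in C_c^\infty(\mathbb R^{28})$, $|\Psi|<1$, and $\Psi(U)\le0$ everywhere.

Choose a smooth, positive, $1$-homogeneous function $J$ on $\mathbb R^{29}\setminus\{0\}$ that equals $l\,(1+\Psi(y/l))$ for $(y,l)$ near the closure of the range of $(U,1)$. Put $J(0)=0$ and $\mathcal D=\{J<1\}$. This domain is smooth and strictly star-shaped, so Assumption 1.1 holds with $\mathcal C$ a small ball. We have $(U,1)\in\bar{\mathcal D}$. For $\eta\in I$, the point $(U,1)$ lies on $\partial\mathcal D$, and there
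$$\nabla J=(\nabla\Psi,\ 1-U\cdot\nabla\Psi)=\frac{(\nu,0)}{\nu\cdot U}.$$
So $(\nu,0)$ is an outward normal.

**Step 3: the diffusion.** Let $T=2$ and $d'=7$, with coordinates $x_0$ and $x_{j,0},x_{j,1}$ for $j=1,2,3$. Start $X$ at $0$. For $t\le1$ take $b=0$, $\sigma=\mathrm{Id}$ and $F=0$. For $s=t-1\in(0,1]$ put
$$\tau=-s^{-3},\qquad\rho=\frac{d\tau}{dt}=3s^{-4},\qquad\eta=v(x_0^3+s^{-3}).$$
The matrix $\sigma$ will be diagonal. Let $y$ be the projection of $sx_0$ onto $[-2,-\frac12]$. Give the coordinate $x_0$ the coefficients
$$\sigma_0=\frac1{\sqrt3\,vy^2},\qquad b_0=-\frac{s\sigma_0^2}y .$$
In the window where $y=sx_0$, the space-time generator $\partial_t+\mathcal L$ acts on functions of $(\tau,\eta)$ exactly as $\rho L_0$. Outside the window, $|\eta|\ge c(|x_0|^3+s^{-3})$. By the exponential decay, the discrepancy between the two operators is bounded on the components of $U$.

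Take a smooth $\varphi\ge0$ supported in $[\frac12,2]$ such that the functions $\varphi_l(s)=\varphi(2^ls)$, $l\ge0$, satisfy $\sum_l\varphi_l^2=1$ on $(0,1]$. Define the unit vectors
$$e_j(t,x)=\Big(\sum_{l\text{ even}}\varphi_l\,e^{i4^lx_{j,0}},\ \sum_{l\text{ odd}}\varphi_l\,e^{i4^lx_{j,1}}\Big).$$
Let $r_l=\varphi_l'/\varphi_l$ where $|\varphi_l'|<\rho\varphi_l$, and $r_l=0$ elsewhere. A smooth nonnegative function of compact support satisfies $(\varphi')^2\le C\varphi$, so $|\varphi_l'-r_l\varphi_l|\le C$.

For $\frac12<2^ls<2$, give the coordinate $x_{j,\,l\bmod2}$ the variance rate $2\cdot16^{-l}(\rho\kappa_j+r_l)$. Any rate not specified in this way is $1$, and these coordinates have no drift. All rates lie between two positive constants, and
$$(\partial_t+\mathcal L)e_j=-\rho\kappa_je_j+O(1).$$
Consequently $u=(U(\tau,\eta,e),1)$ satisfies
$$(\partial_t+\mathcal L)u=\rho\,(\nu,0)-F$$
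for a bounded measurable $F(t,x)$. The function $g=u(2,\cdot)$ is Lipschitz. On every interval $[t_0,2]$ with $t_0>1$, Itô's formula shows that $Y=u(\cdot,X)$ solves (1.2)–(1.3), with $dK=\rho\,(\nu,0)\,dt$ and with bounded variation $\mathrm{Var}(K)$.

**Step 4: an infinite moment.** Suppose that some solution on $[0,2]$ has all exponential moments. By Proposition 2.1 and (2.5), it agrees with the one above on every $[t_0,2]$. Writing $\eta_t=\eta(t,X_t)$, we get
$$\mathrm{Var}_2(K)\ge\delta\int_1^2\mathbf 1_I(\eta_t)\,d\tau(t).$$

Let $\epsilon>0$ be small. With probability at least $c\,e^{-1/\epsilon^2}$, the coordinate $x_0$ of $X$ is within $1$ of $-3/(4\epsilon)$ at time $1$ and moves by at most $1$ during $[1,1+2\epsilon]$. On this event, $\eta_t$ hits $0$ during $[1+\epsilon,1+2\epsilon]$.

From that hitting time until $1+3\epsilon$, the clock $\tau$ advances by at least $\epsilon^{-3}/12$. During this period, as long as $\eta_t\in I$, the process is inside the window, so $\eta_t$ is a Brownian motion with drift $-v$ in the clock $\tau$. It stays in $I$ for $\epsilon^{-3}/12$ units of this clock with conditional probability at least $c\,e^{-C\epsilon^{-3}}$. Hence
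$$\mathbb E\,e^{\beta\mathrm{Var}_2(K)}\ge c\exp\big((\beta\delta/12-C)\,\epsilon^{-3}-\epsilon^{-2}\big).$$
For $\beta>12C/\delta$, the right side tends to infinity as $\epsilon\to0$. This is a contradiction. ∎

The example does not decide whether some solution, without the moment bounds, always exists when $\sigma$ is only measurable in time.
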